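\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{remark}[theorem]{Remark}
  \newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\inte}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sd}{Sd}
\newcommand{\cone}{\mathsf{cone}}

\usepackage{hyperref}

\title{\bfseries Stellar Stratifications from a Terminal Object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 We give a short proof of the theorem of Tamaki and Tanaka which realizes
 an acyclic topological category as the face category of a cylindrically
 normal stellar stratification on its classifying space. Once a terminal
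 object is adjoined, the classifying space becomes the boundary of one
 more cell. All structure maps are then given by one formula, and their
 topological properties follow from one test for closed sets. The
 argument uses neither the Hausdorff property nor any finiteness, and it
 applies whenever the morphism spaces are locally compact.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

This paper is about the passage from an acyclic topological category $C$
to its classifying space $BC$ and back. Two questions guide it.

\begin{question}
 \label{question:structure}
 Which structure on the space $BC$ remembers $C$?
\end{question}

\begin{question}
 \label{question:topology}
 How much topology is needed to construct this structure?
\end{question}

Tamaki and Tanaka answered Question \ref{question:structure} in terms of
\emph{cylindrically normal stellar stratified spaces}, or CNSSSs. In such
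a space the cells are cones, and the boundary of each cell is made of
continuous families of lower cells. The spaces which parametrize these
families are the morphism spaces of the \emph{face category}.

\begin{theorem}[Theorem 1.5 of \cite{TT}]
 \label{theorem:TT}
 Suppose that an acyclic topological category $C$ has a discrete space of
 objects and compact Hausdorff morphism spaces, and that each object
 receives morphisms from only finitely many objects. Then $BC$ can be
 made into a CNSSS with face category isomorphic to the topological
 category $C$.
\end{theorem}

The only earlier proof that we know is the one in \S4.1 of \cite{TT}. It
takes the classifying space of the comma category $C\downarrow x$ as the
cell of an object $x$, constructs a homeomorphism of this space with a
cone, and computes its image in $BC$. The characteristic map is a
quotient map because the cell is compact and $BC$ is Hausdorff, the
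latter by a theorem of de Seguins Pazzis \cite{dSP} whose proof is long.
The cylindrical axioms are then treated separately.

Our answer to Question \ref{question:topology} is that two textbook facts
suffice: the normal form of a point in a geometric realization, and
Whitehead's lemma on products of quotient maps. Since the separation
argument is gone, so are the hypotheses that served it.

\begin{theorem}
 \label{theorem:main}
 Let $C$ be an acyclic topological category with a discrete space of
 objects and locally compact morphism spaces. Then $BC$ is a
 cylindrically normal stellar complex\footnote{A CNSSS in which every
 cell is a full cone. See Definition \ref{definition:complex}.} with face
 category $C$. If each object receives morphisms from only finitely many
 objects, this complex is CW.
\end{theorem}

Compact Hausdorff spaces are locally compact, so this contains Theorem
\ref{theorem:TT}. The printed axioms for a CNSSS need small adjustments,
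without which Theorem \ref{theorem:TT} is false. They are listed in
Remark \ref{remark:wording}. Our structure satisfies the unadjusted
requirements whenever any structure with face category $C$ does.

The proof rests on three observations.
\begin{enumerate}
 \item The cell $D_x$ can be \emph{defined} as the cone on a space $S_x$
       of weighted chains over $x$. No identification with a cone is then
       needed.
 \item If $\infty$ is a new terminal object, then $BC=S_\infty$. The
       characteristic map $D_x\to BC$ is the case $y=\infty$ of the face
       map $C(x,y)\times D_x\to S_y$, so the stellar and the cylindrical
       structures are built at the same time.
 \item A subset of $S_y$ is closed if it has closed preimages under the
       face maps that it involves. This test gives the embedding axiom,
       the quotient axiom, and the weak topology.
\end{enumerate}

For example, let $C$ be the free category on
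$x\to y\rightrightarrows z$, which is drawn in the introduction of
\cite{TT}. Then $D_x$ and $S_y$ are points, $D_y$ is an interval, and
$S_z$ consists of two copies of $D_y$. Hence $D_z$ is a pair of triangles
with a common vertex. One more step of the same process glues $D_x$,
$D_y$, and $D_z$ into $S_\infty=BC$.

Theorem \ref{theorem:TT} extends Bj\"orner's description \cite{Bjorner}
of the face posets of regular CW complexes, and Theorem 1.10 of \cite{TT}
phrases the extension as an equivalence of categories. For completeness
we deduce a precise form of that statement. It is not needed for Theorem
\ref{theorem:main}. The word \emph{coherent} below names a condition that
holds for all Hausdorff complexes of the kind considered, and
\emph{radial} morphisms are those which respect the cone
coordinate.\footnote{See \S\ref{equivalence}, where we also explain why
the morphisms have to be restricted.}

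\begin{theorem}
 \label{theorem:equivalence}
 Coherent cylindrically normal CW stellar complexes with compact
 Hausdorff parameter spaces, together with radial morphisms, form a
 category which the face category functor makes equivalent to that of the
 categories in Theorem \ref{theorem:TT} and continuous functors.
\end{theorem}

Here is a guide to the remaining sections.
\begin{itemize}
 \item \S\ref{recollections} states the two quoted facts and describes
       the points of $BC$.
 \item \S\ref{complexes} contains the definitions.
 \item \S\ref{construction} contains the proofs. Theorem
       \ref{theorem:main} is proved in \S\ref{face_maps} and
       \S\ref{unstable}.
 \item \S\ref{remarks} comments on the hypotheses and on the scope of the
       paper.
\end{itemize}

\subsection{Attributions}

The stratification and the structure built here are those of Tamaki and
Tanaka \cite{TT}, whose work relies on the stars and links in \S7 of
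\cite{Tamaki}. In particular, $S_x$ is a description of their lower link.
What is new is the argument and its generality. Building a classifying
space by alternately forming cones and extending an action goes back to
Dold and Lashof \cite{DL} and Steenrod \cite{Steenrod}, and adjoining a
greatest element is a common device for posets. Related results without a
topology on the morphisms include McCrory's theory of cone complexes
\cite{McCrory} and the characterization of the face categories of
polyhedral CW complexes by Delucchi and Pagaria \cite[Theorem A.15]{DP}.

\section{Recollections}
\label{recollections}

\subsection{Quotients and Realizations}

Products and quotients are formed in the category of all topological
spaces. A space is \emph{locally compact} if each point has a
neighborhood base of compact sets. Such spaces are closed under finite
products. We write $\Delta^k$ for the geometric simplex, with barycentric
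coordinates $t=(t_0,\ldots,t_k)$. The next two lemmas are the only
results that we quote.

\begin{lemma}[Whitehead; Proposition A.17 of \cite{Hatcher}]
 \label{lemma:Whitehead}
 If $q$ is a quotient map and $K$ is a locally compact space, then
 $1_K\times q$ is a quotient map.
\end{lemma}

\begin{lemma}[Milnor \cite{Milnor}]
 \label{lemma:Milnor}
 Each point in the geometric realization of a simplicial set has exactly
 one representative $(a,t)$ in which $a$ is a nondegenerate simplex and
 all coordinates of $t$ are positive.
\end{lemma}

\subsection{Classifying Spaces and Weighted Chains}

All our topological categories have a discrete space of objects. Such a
category $C$ is \emph{acyclic} if its only endomorphisms are identities
and the relation $C(x,y)\neq\emptyset$ is a partial order $x\le y$ on the
objects. This poset is written $P(C)$. The \emph{classifying space} $BC$
is the geometric realization of the nerve $N(C)$, a quotient of
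$\coprod_k N_k(C)\times\Delta^k$.

A \emph{weighted chain} is a sequence of composable morphisms through
objects $x_0<\cdots<x_k$, together with a point $t\in\Delta^k$. We
display it as
\[
 t_0x_0\to t_1x_1\to\cdots\to t_kx_k
\]
and call $t_i$ the \emph{weight} of $x_i$. To \emph{delete} an object of
weight zero is to remove it and to compose the two arrows at it, or to
drop the arrow if there is only one. Deleting all objects of weight zero,
in any order, gives the \emph{reduction} of the chain. A chain without
such objects is \emph{reduced}.

\begin{lemma}
 \label{lemma:BC}
 For acyclic $C$, the space $BC$ is the quotient of the space of weighted
 chains
 \[
  W=\coprod_{x_0<\cdots<x_k}
  C(x_{k-1},x_k)\times\cdots\times C(x_0,x_1)\times\Delta^k
 \]
 by the relation of having the same reduction.
\end{lemma}

\begin{proof}
 The space $\coprod_k N_k(C)\times\Delta^k$ is the same sum taken over
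 $x_0\le\cdots\le x_k$, and an arrow between equal objects is an
 identity. Merging equal objects and adding their weights is a continuous
 retraction onto $W$ over $BC$. Hence $W\to BC$ is a quotient map. The
 reduction of a weighted chain is its representative in Lemma
 \ref{lemma:Milnor}.
\end{proof}

\section{Stellar Complexes and Their Face Categories}
\label{complexes}

The notions in this section are taken from \cite{Tamaki} and \S3 of
\cite{TT}.

\subsection{Stratifications and Cones}

The open sets of a poset are its upward closed subsets. A space $X$ with
a continuous map $\pi$ to a poset $\Lambda$ is \emph{poset-stratified}.
Its \emph{strata} are the nonempty fibers $e_\lambda=\pi^{-1}(\lambda)$.
They are locally closed, because points of $\Lambda$ are. A
\emph{morphism} of such spaces is a continuous map which covers an order
preserving map. We call $\pi$ a \emph{stratification} if it is also open
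and its strata are connected. A stratification is \emph{CW} if each
$\overline{e_\lambda}$ meets finitely many strata and $X$ has the weak
topology with respect to the subspaces $\overline{e_\lambda}$.

The \emph{cone} $D=\cone(S)$ is the quotient of
$\{*\}\amalg([0,1]\times S)$ in which $\{0\}\times S$ is identified with
$*$. The class of $(r,p)$ is written $rp$, and $S$ is regarded as the
closed subspace $r=1$. The \emph{interior} $\inte D=D\setminus S$ is
open, dense, and path connected. If $S$ is poset-stratified, so is $D$,
with strata $\{*\}$, $E$, and $(0,1)\times E$ for the strata $E$ of $S$.
Each of the last two families is ordered as in $S$, and $(0,1)\times E$
is placed above both $\{*\}$ and $E$.

\subsection{Cylindrically Normal Stellar Complexes}

\begin{definition}
 \label{definition:complex}
 A \emph{cylindrically normal stellar complex} is a space $X$ with a
 surjective stratification $\pi:X\to\Lambda$ and the following data:
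 \begin{itemize}
  \item for each $\lambda$, a poset-stratified space $S_\lambda$ and a
        morphism
        $\varphi_\lambda:D_\lambda=\cone(S_\lambda)\to\overline{e_\lambda}$;
  \item for $\mu<\lambda$, a \emph{parameter space} $P_{\mu,\lambda}$,
        treated as a single stratum, and a morphism
        $b_{\mu,\lambda}:P_{\mu,\lambda}\times D_\mu\to S_\lambda$,
        written $(v,d)\mapsto v\cdot d$;
  \item for $\nu<\mu<\lambda$, continuous and associative compositions
        $P_{\mu,\lambda}\times P_{\nu,\mu}\to P_{\nu,\lambda}$.
 \end{itemize}
 They must satisfy one stellar axiom and three cylindrical axioms.
 \begin{itemize}
  \item[(S)] Each $\varphi_\lambda$ is a quotient map, and it restricts
        to a homeomorphism $\inte D_\lambda\to e_\lambda$.
  \item[(C1)] Each $b_{\mu,\lambda}$ is an embedding on
        $P_{\mu,\lambda}\times\inte D_\mu$.
  \item[(C2)] We have $\varphi_\lambda(v\cdot d)=\varphi_\mu(d)$ and
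        $v\cdot(u\cdot d')=(v\circ u)\cdot d'$ for
        $v\in P_{\mu,\lambda}$, $u\in P_{\nu,\mu}$, $d\in D_\mu$, and
        $d'\in D_\nu$.
  \item[(C3)] The strata of $S_\lambda$ are exactly the sets
        $P_{\mu,\lambda}\cdot E$, where $\mu<\lambda$ and $E$ is a
        stratum of $\inte D_\mu$. In particular, the embeddings in (C1)
        cover $S_\lambda$.
 \end{itemize}
 Let $P_{\lambda,\lambda}$ be a point which acts as the identity on
 $D_\lambda$. The \emph{face category} $C(X)$ has the elements of
 $\Lambda$ as objects and the $P_{\mu,\lambda}$ as morphism spaces.
\end{definition}

A general CNSSS may also have star-shaped subsets of cones as its cells.
We do not need them.

\begin{remark}
 \label{remark:wording}
 The covering axiom in \S3.3 of \cite{TT} has $D_\lambda$ as a misprint
 for its boundary $S_\lambda$. Read to the letter, the wording there also
 asks that $P_{\mu,\lambda}$ and $S_\lambda$ have connected strata, that
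 the map from $S_\lambda$ to its poset be open, and that
 $b_{\mu,\lambda}$ be \emph{strict}. Strictness means that every stratum
 is mapped onto a stratum, which (C3) demands only over $\inte D_\mu$.
 These requirements are not verified in \cite{TT}, and Theorem
 \ref{theorem:TT} fails if they are imposed. In \S\ref{strictness} we
 determine when they can be met, and show that our construction then meets
 them.
\end{remark}

\section{The Classifying Space as the Boundary of a Cell}
\label{construction}

Let $C$ be as in Theorem \ref{theorem:main}, and put $P=P(C)$. Adjoin a
new object $\infty$ which receives exactly one morphism from every
object. The enlarged category is still acyclic, with locally compact
morphism spaces, and we keep the notation $C(x,y)$ for them. In
\S\ref{face_maps} and \S\ref{unstable}, the letters $w$ and $x$ denote
elements of $P$, while $y$ may be $\infty$.

\subsection{The Face Maps}
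\label{face_maps}

\begin{definition}
 A \emph{weighted chain over $y$} is a weighted chain followed by one
 more arrow,
 \[
  t_0x_0\to\cdots\to t_kx_k\to y,\qquad x_0<\cdots<x_k<y.
 \]
 The object $y$ has no weight and is never deleted. These chains form the
 space
 \[
  W_y=\coprod_{x_0<\cdots<x_k<y}
  C(x_k,y)\times C(x_{k-1},x_k)\times\cdots\times C(x_0,x_1)\times\Delta^k.
 \]
 Let $q:W_y\to S_y$ be the quotient by the relation of having the same
 reduction, and denote classes by square brackets. For $p\in S_y$, let
 $\supp(p)$ be the set of objects of positive weight, and let $\pi(p)$ be
 the greatest of them. Put $D_x=\cone(S_x)$.
\end{definition}

An arrow to $\infty$ carries no information, so $S_\infty=BC$ by Lemma
\ref{lemma:BC}. The map $\pi:BC\to P$ is the \emph{unstable
stratification} of \cite{TT}.

For $x<y$ and $v\in C(x,y)$, put $v\cdot *=[1x\xrightarrow{v}y]$ and
\begin{equation}
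 \label{equation:face}
 v\cdot\bigl(r\,[t_0x_0\to\cdots\to t_kx_k\to x]\bigr)
 =[rt_0x_0\to\cdots\to rt_kx_k\to(1-r)x\xrightarrow{\,v\,}y],
\end{equation}
where the unlabeled arrows are the same on both sides.

\begin{lemma}
 \label{lemma:face}
 This defines a continuous map $b_{x,y}:C(x,y)\times D_x\to S_y$ with the
 following properties.
 \begin{enumerate}
  \item It maps $C(x,y)\times\inte D_x$ bijectively onto $\pi^{-1}(x)$,
        and it maps $C(x,y)\times S_x$ into $\pi^{-1}(P_{<x})$.
  \item For $w<x$, $u\in C(w,x)$, and $d\in D_w$, we have
        $v\cdot(u\cdot d)=(v\circ u)\cdot d$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 An object of weight zero on the left of (\ref{equation:face}) has weight
 zero on the right, and for $r=0$ the right side is $v\cdot *$. So
 $b_{x,y}$ is well defined. Without the brackets, the formulas give a
 continuous map
 \[
  C(x,y)\times\bigl(\{*\}\amalg([0,1]\times W_x)\bigr)\longrightarrow W_y.
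 \]
 The projection from its domain to $C(x,y)\times D_x$ is a quotient map,
 by Lemma \ref{lemma:Whitehead} for $[0,1]$ and then for $C(x,y)$. Hence
 $b_{x,y}$ is continuous.

 Consider a reduced chain over $y$ which ends in
 $(1-r)x\xrightarrow{v}y$, so that $r<1$. If $r=0$, it represents
 $v\cdot *$. If $r>0$, it represents $v\cdot(rp)$, where $p$ is obtained
 by removing $v$ and dividing the weights before $x$ by $r$. There is no
 other preimage in $C(x,y)\times\inte D_x$, since (\ref{equation:face})
 takes reduced chains to reduced chains when $0<r<1$.

 Finally, when $r=1$ in (\ref{equation:face}), the object $x$ gets weight
 zero. Deleting it shows that $v$ acts on $S_x$ by composition with the
 last arrow. This gives the rest of (1), and also (2).
\end{proof}

\begin{lemma}
 \label{lemma:closed}
 A subset $A\subset S_y$ is closed if $b_{x,y}^{-1}(A)$ is closed for
 every $x\in\pi(A)$.
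\end{lemma}

\begin{proof}
 Let $Z\times\Delta^k$ be the summand of $W_y$ indexed by
 $x_0<\cdots<x_k<y$, where $Z$ is the product of morphism spaces. We show
 that $q^{-1}(A)$ meets it in a closed set.

 Suppose first that $x_k\in\pi(A)$. If $k=0$, then $q$ is
 $b_{x_0,y}(-,*)$ on this summand, and we are done. If $k>0$, the map
 \[
  g:[0,1]\times\Delta^{k-1}\to\Delta^k,\qquad g(r,t)=(rt,1-r),
 \]
 is a surjection of compact Hausdorff spaces, so $1_Z\times g$ is a
 quotient map by Lemma \ref{lemma:Whitehead}. By (\ref{equation:face}),
 the composite $q\circ(1_Z\times g)$ factors continuously through
 $b_{x_k,y}$. Thus the preimage of $A$ under this composite is closed, and
 the claim follows.

 In general, let $j$ be the largest index with $x_j\in\pi(A)$. If there is
 none, $q^{-1}(A)$ misses the summand. Otherwise it meets the summand
 inside the closed subspace where $t_i=0$ for all $i>j$. On that subspace,
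 $q$ factors through the deletion of $x_{j+1},\ldots,x_k$, which is a
 continuous map to a summand of the kind already treated.
\end{proof}

\subsection{The Unstable Stratification}
\label{unstable}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
 Take the morphism spaces and compositions of $C$ as the parameter spaces
 and their compositions, so that the face category is $C$. Take the maps
 $b_{x,y}$ above, and put $\varphi_x=b_{x,\infty}:D_x\to BC$ and
 $e_x=\pi^{-1}(x)\subset BC$. Both identities in (C2) are Lemma
 \ref{lemma:face}(2), the first one being the case $y=\infty$.

 \emph{Axiom (C3).} For a poset $Q$, let $\Sd Q$ be the set of its
 nonempty finite totally ordered subsets, ordered by inclusion. The weight
 of a given object, taken to be zero where it does not occur, is a
 continuous function on $S_y$. Hence $\supp:S_y\to\Sd P_{<y}$ is
 continuous, and so is $\pi=\max\circ\supp$. We make $S_y$
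 poset-stratified by $\supp$ and write $E_\sigma$ for its strata. Label
 the strata $\{*\}$, $E_\sigma$, and $(0,1)\times E_\sigma$ of $D_x$ by
 $\{x\}$, $\sigma$, and $\sigma\cup\{x\}$. This identifies the poset of
 the cone with $\Sd P_{\le x}$. By (\ref{equation:face}), the support of
 $v\cdot d$ is the label of the stratum of $d$. So $b_{x,y}$ covers an
 inclusion of posets, $\varphi_x$ covers $\max$, and (C3) follows from
 Lemma \ref{lemma:face}(1).

 \emph{Axiom (C1).} Let $K$ be a closed subset of
 $C(x,y)\times\inte D_x$, and put
 \[
  A=b_{x,y}(K)\cup\pi^{-1}(P_{<x})\subset S_y.
 \]
 By Lemma \ref{lemma:face}(1), the preimage of $A$ under $b_{w,y}$ is the
 whole domain for $w<x$, and its preimage under $b_{x,y}$ is the closed
 set $K\cup(C(x,y)\times S_x)$. So $A$ is closed by Lemma
 \ref{lemma:closed}, and $b_{x,y}(K)=A\cap\pi^{-1}(x)$ is closed in
 $\pi^{-1}(x)$. The bijection in Lemma \ref{lemma:face}(1) is therefore a
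 homeomorphism. For $y=\infty$, this says that $\varphi_x$ maps
 $\inte D_x$ homeomorphically onto $e_x$. In particular, $e_x$ is nonempty
 and connected.

 \emph{The map $\pi$ is a stratification.} For $w\le x$, any
 $u\in C(w,x)$ gives a continuous factorization
 \begin{equation}
  \label{equation:factor}
  \varphi_w=\varphi_x(u\cdot{-}).
 \end{equation}
 Together with Lemma \ref{lemma:face}(1), this shows that the image of
 $\varphi_x$ is the closed set $\pi^{-1}(P_{\le x})$. Since $\inte D_x$ is
 dense in $D_x$, we get
 \begin{equation}
  \label{equation:closure}
  \overline{e_x}=\varphi_x(D_x)=\bigcup_{w\le x}e_w.
 \end{equation}
 Thus an open set which meets $e_w$ meets $e_x$ for all $x\ge w$, and
 $\pi:BC\to P$ is open.

 \emph{Axiom (S).} It remains to see that $\varphi_x$ is a quotient map
 onto $\overline{e_x}$. Let $A\subset\overline{e_x}$ have a closed
 preimage under $\varphi_x$. By (\ref{equation:factor}), it has a closed
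 preimage under $\varphi_w$ for every $w\le x$. So $A$ is closed by Lemma
 \ref{lemma:closed}.

 \emph{The CW condition.} If $A\subset BC$ meets every $\overline{e_x}$ in
 a closed set, then every $\varphi_x^{-1}(A)$ is closed, and $A$ is closed
 by Lemma \ref{lemma:closed}. By (\ref{equation:closure}), the closure
 $\overline{e_x}$ meets finitely many strata when $P_{\le x}$ is finite.
\end{proof}

This completes the proof of Theorem \ref{theorem:TT} as well. The next
two subsections are supplements.

\subsection{Strictness and Connectedness}
\label{strictness}

We return to the additional requirements listed in Remark
\ref{remark:wording}. Consider two conditions on $C$.
\begin{itemize}
 \item[(a)] Every nonempty morphism space is connected.
 \item[(b)] For all objects $x<y<z$ of $C$, the composition
       $C(y,z)\times C(x,y)\to C(x,z)$ is surjective.
\end{itemize}
Each of them fails for some finite acyclic category. For instance, (a)
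fails for the example from \cite{TT} in \S\ref{intro}, and (b) fails for
the free category on three arrows $x\to y$, $y\to z$, and $x\to z$.

\begin{proposition}
 If some CNSSS with face category $C$ meets the additional requirements,
 then (a) and (b) hold. Conversely, in the complex constructed above, (a)
 implies that the strata of each $S_y$ are connected, and (b) implies that
 the maps $\supp$ are open and the maps $b_{x,y}$ are strict.
\end{proposition}

\begin{proof}
 A parameter space which is one connected stratum is connected, whence
 (a). By strictness, $C(y,z)\cdot(C(x,y)\cdot *)$ and $C(x,z)\cdot *$ are
 strata. By (C2) the first is contained in the second, so they are equal.
 The injectivity in (C1) then gives (b).

 For the converse, the stratum $E_\sigma$ is a continuous image of a
 product of morphism spaces and an open simplex, so (a) makes it
 connected. Now assume (b). If $\sigma\subset P_{<x}$ and $x<y$, the last
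 arrow of a reduced chain in $E_\sigma\subset S_y$ factors through $x$.
 Thus $b_{x,y}$ maps $C(x,y)\times E_\sigma$ onto $E_\sigma\subset S_y$,
 which together with (C3) is strictness. Finally, let $p\in E_\sigma$ and
 $\sigma\subset\tau$ in $\Sd P_{<y}$. Insert the missing objects of $\tau$
 into the reduced chain of $p$ with weight zero, each time by factoring an
 arrow or prefixing one. Perturbing the weights shows that
 $p\in\overline{E_\tau}$. Hence $\supp$ is open.
\end{proof}

\subsection{The Equivalence of Categories}
\label{equivalence}

\begin{definition}
 A cylindrically normal stellar complex $X$ is \emph{coherent} if the maps
 $\coprod_\lambda D_\lambda\to X$ and
 $\coprod_{\mu<\lambda}P_{\mu,\lambda}\times D_\mu\to S_\lambda$ are
 quotient maps. A \emph{radial morphism} $X\to Y$ consists of a continuous
 functor $F:C(X)\to C(Y)$, a morphism $f:X\to Y$ covering the map of $F$
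 on objects, and continuous maps $f_\lambda:D_\lambda\to D_{F\lambda}$
 such that
 \begin{equation}
  \label{equation:radial}
  f_\lambda(v\cdot d)=Fv\cdot f_\mu(d),\qquad
  f_\mu(rd)=rf_\mu(d),\qquad
  f(\varphi_\mu(d))=\varphi_{F\mu}(f_\mu(d))
 \end{equation}
 for $v\in P_{\mu,\lambda}$, $d\in D_\mu$, and $r\in[0,1]$. Here $[0,1]$
 acts on a cone by $r(sp)=(rs)p$ and fixes $*$.
\end{definition}

The action of $[0,1]$ is continuous by Lemma \ref{lemma:Whitehead}.

\begin{remark}
 Suppose that $X$ is Hausdorff and CW, with compact parameter spaces. Then
 it is coherent. The first map is a quotient map by (S) and the weak
 topology. The second is a surjection whose source is compact, by
 induction on $\lambda$, and whose target is Hausdorff, because
 $p\mapsto\varphi_\lambda(\frac12p)$ embeds it in $X$.

 The middle identity in (\ref{equation:radial}) is not imposed in
 \cite{TT}. Without it the face category functor is not faithful: every
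 homeomorphism of the interval $B\{0<1\}$ which fixes the endpoints
 induces the identity functor.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theorem:equivalence}]
 The complex $BC$ is coherent by Lemmas \ref{lemma:face} and
 \ref{lemma:closed}, so Theorem \ref{theorem:main} gives essential
 surjectivity. We show that a continuous functor $F:C(X)\to C(Y)$ extends
 to exactly one radial morphism.

 We construct $f_\lambda$ by induction on the number of elements below
 $\lambda$. By the axioms, each point of $S_\lambda$ is $v\cdot d$ for
 unique $\mu<\lambda$, $v\in P_{\mu,\lambda}$, and $d\in\inte D_\mu$. The
 first identity in (\ref{equation:radial}) therefore defines $f_\lambda$
 on $S_\lambda$. It then holds also for a boundary point $d=u\cdot d'$,
 with $d'\in\inte D_\nu$, since
 \[
  f_\lambda(v\cdot d)=f_\lambda((v\circ u)\cdot d')
  =Fv\cdot(Fu\cdot f_\nu(d'))=Fv\cdot f_\mu(d).
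 \]
 By coherence, $f_\lambda$ is continuous on $S_\lambda$. The second
 identity determines a unique continuous extension to $D_\lambda$, and
 this extension preserves interiors.

 In the same way, the third identity for interior points defines $f$, with
 $f(e_\mu)\subset e_{F\mu}$. For $d=u\cdot d'$ as above, both sides of
 that identity equal $\varphi_{F\nu}(f_\nu(d'))$ by (C2). So it holds for
 all $d$, and $f$ is continuous by coherence.
\end{proof}

\section{Concluding Remarks}
\label{remarks}

\begin{itemize}
 \item Local compactness of the morphism spaces enters only through Lemma
       \ref{lemma:Whitehead}, once in Lemma \ref{lemma:face} and once in
       Lemma \ref{lemma:closed}.
 \item The terminal object is not available under the hypotheses of
       Theorem \ref{theorem:TT}, since infinitely many objects may lie
       below $\infty$. It is the more general statement that allows $BC$
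       and the boundaries of its cells to be treated alike.
 \item The conicality of the unstable stratification, Theorem 1.6 of
       \cite{TT}, is a separate statement and is not reproved here. For
       recent work on exit paths in related settings, see Fourel
       \cite{Fourel} for Morse flow categories and Haya Enriquez
       \cite{Haya} for realizations of simplicial sets.
\end{itemize}

\begin{thebibliography}{McC75}

\bibitem[Bj\"o84]{Bjorner}
A.~Bj\"orner.
\newblock Posets, regular CW complexes and Bruhat order.
\newblock {\em European J. Combin.}, 5(1):7--16, 1984.

\bibitem[DL59]{DL}
Albrecht Dold and Richard Lashof.
\newblock Principal quasifibrations and fibre homotopy equivalence of
bundles.
\newblock {\em Illinois J. Math.}, 3:285--305, 1959.

\bibitem[DP]{DP}
Emanuele Delucchi and Roberto Pagaria.
\newblock The homotopy type of elliptic arrangements,
\href{https://arxiv.org/abs/1911.02905}{arXiv:1911.02905}.

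\bibitem[dSP13]{dSP}
Cl\'ement de~Seguins~Pazzis.
\newblock The geometric realization of a simplicial Hausdorff space is
Hausdorff.
\newblock {\em Topology Appl.}, 160(13):1621--1632, 2013,
\href{https://arxiv.org/abs/1005.2666}{arXiv:1005.2666}.

\bibitem[Fou]{Fourel}
Colin Fourel.
\newblock Morse flow categories as exit path categories,
\href{https://arxiv.org/abs/2605.27112}{arXiv:2605.27112}.

\bibitem[Hat02]{Hatcher}
Allen Hatcher.
\newblock {\em Algebraic Topology}.
\newblock Cambridge University Press, Cambridge, 2002.

\bibitem[HE]{Haya}
Rodrigue Haya~Enriquez.
\newblock A stratified version of geometric realizations,
\href{https://arxiv.org/abs/2611.24680}{arXiv:2611.24680}.

\bibitem[McC75]{McCrory}
Clint McCrory.
\newblock Cone complexes and PL transversality.
\newblock {\em Trans. Amer. Math. Soc.}, 207:269--291, 1975.

\bibitem[Mil57]{Milnor}
John Milnor.
\newblock The geometric realization of a semi-simplicial complex.
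\newblock {\em Ann. of Math. (2)}, 65:357--362, 1957.

\bibitem[Ste68]{Steenrod}
N.~E. Steenrod.
\newblock Milgram's classifying space of a topological group.
\newblock {\em Topology}, 7:349--368, 1968.

\bibitem[Tam18]{Tamaki}
Dai Tamaki.
\newblock Cellular stratified spaces.
\newblock In {\em Combinatorial and Toric Homotopy: Introductory
Lectures}. World Scientific, 2018,
\href{https://arxiv.org/abs/1609.04500}{arXiv:1609.04500}.

\bibitem[TT]{TT}
Dai Tamaki and Hiro~Lee Tanaka.
\newblock Stellar stratifications on classifying spaces,
\href{https://arxiv.org/abs/1804.11274}{arXiv:1804.11274}.

\end{thebibliography}

\end{document}
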